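\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\setkomafont{disposition}{\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cstar}{\mathrm{C}^*}
\DeclareMathOperator{\Lin}{span}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}_0}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}

\title{Non-closed normal subgroups and two-sided ideals in a $\Cstar$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

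\begin{abstract}
We prove a commutator formula and a sandwich condition for all normal subgroups, closed or not, of the identity components of the invertible and unitary groups of an arbitrary $\Cstar$-algebra. If the algebra is unital and has no irreducible representations of dimension one or two, this classifies the subgroups normalized by the commutator subgroup in terms of two-sided ideals. Examples show that neither dimension can be allowed. The main additive ingredient is that in every $\Cstar$-algebra each commutator is a finite sum of square zero elements, which answers a question of Robert. We also construct a Lie ideal that is not commutator equal to any two-sided ideal.
\end{abstract}

\section{Introduction}
This paper concerns the normal subgroups of $\G_A$ and $\U_A$, the identity components of the invertible group and the unitary group of a $\Cstar$-algebra $A$. The subject began with Kadison's work on factors and was long pursued for special classes of simple algebras; see \cite{normal} for its history. In \cite{normal} Robert described the closed normal subgroups for every $A$ in terms of closed ideals (see also \cite{AD}). For non-closed subgroups he treated the case in which $A$ is unital and the subgroup is non-central in every non-zero quotient of $A$: such a subgroup of $\G_A$ contains the commutator subgroup of $\G_A$ as soon as it is normalized by it. Chand and Robert \cite{CR} obtained the unitary counterpart for simple unital algebras and, more generally, in the presence of a full square zero element. Sandwich theorems with arbitrary ideals are classical for matrix groups \cite{bass,MV}. Here we treat all normal subgroups of $\G_A$ and $\U_A$, with no assumption on $A$.

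We need some notation. By an ideal we mean a two-sided algebra ideal, \emph{not necessarily closed}, and $\Id(X)$ is the ideal generated by a set $X$. We write $XY$ and $[X,Y]$ for the linear spans of the products $xy$ and of the commutators $xy-yx$, and $(X,Y)$ for the group generated by the elements $(x,y)=xyx^{-1}y^{-1}$. The letter $G$ stands for either $\G_A$ or $\U_A$, and $\g$ for its Lie algebra, which is $A$ or the space of skewadjoint elements. For an ideal $I$, let $G_I$ be the group generated by $\{e^x\mid x\in I\cap\g\}$. When $G=\U_A$, the ideals that index subgroups are always taken selfadjoint.

For a closed normal subgroup $H$, \cite[Theorems 1.1 and 3.3]{normal} state that
\begin{equation}\label{closed}
\overline{(H,G)}=\overline{(G_I,G)},\qquad I=\overline{\Id([H,A])}.
\end{equation}
Our main result is an exact formula of this kind.

\begin{theorem}\label{main}
Let $A$ be any $\Cstar$-algebra and let $G$ be $\G_A$ or $\U_A$. Let $H$ be any normal subgroup of $G$ and let $I=\Id([H,[A,A]])$. Then
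\[
(H,(G,G))=(G_I,G).
\]
\end{theorem}

If $I_1=\Id([H,A])$, then $I_1^2\subseteq I\subseteq I_1$ (Lemma \ref{levels}). So these ideals have the same closure, and the harder inclusion in \eqref{closed} follows. Theorem \ref{main} gives a sandwich condition for every $A$ (Corollary \ref{sandwich}). Its simplest form is as follows.

\begin{theorem}\label{unital}
Let $A$ be unital and without 1-dimensional representations.
\begin{enumerate}[(i)]
\item For each normal subgroup $H$ of $G$ there is a unique ideal $I$ such that
\begin{equation}\label{sand}
(G_I,G)\subseteq H\subseteq\{g\in G\mid [g,A]\subseteq I\}.
\end{equation}
\item If $A$ has no 2-dimensional irreducible representations either, then a subgroup $H$ of $G$ is normalized by $(G,G)$ if and only if it satisfies \eqref{sand} for some ideal $I$, which is then unique.
\end{enumerate}
\end{theorem}

These statements are sharp in three respects. The closures in \eqref{closed} cannot simply be erased: $(H,G)$ need not equal $(G_I,G)$ for any ideal $I$. Part (i) of Theorem \ref{unital} fails if 1-dimensional representations are allowed. Part (ii) fails if 2-dimensional ones are allowed.

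As in \cite{normal}, we pass between groups and Lie algebras by a Kashiwara--Vergne factorization of $e^{x+y}$. Since no limits can be taken, we need finite formulas expressing a derivation $[k,\cdot\,]$ through conjugations. We have such formulas when $k$ is a sum of square zero elements, and so the proof rests on the following theorem.

\begin{theorem}\label{squarezero}
In every $\Cstar$-algebra $A$, the space $[A,A]$ is the linear span of the square zero elements.
\end{theorem}

This answers \cite[Question 2.5]{lie}. It was known for unital algebras without 1-dimensional representations \cite[Theorem 4.2]{lie} and for zero-product balanced algebras; see \cite{GT}, whose Questions 3.5 and 4.5 it also settles. It implies that $(G,G)$ is always perfect.

Section \ref{sec:sq} proves Theorem \ref{squarezero}. Section \ref{sec:lie} proves the additive form of Theorem \ref{main}. Section \ref{sec:groups} proves Theorems \ref{main} and \ref{unital} and applies them to simple non-unital algebras. Section \ref{sec:ex} contains the counterexamples.

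\section{Commutators and square zero elements}\label{sec:sq}
Let $A^\sim$ be the minimal unitization of $A$. Set
\[
N_2=\{y\in A\mid y^2=0\},\qquad N=\Lin(N_2),\qquad J=\Id(N_2).
\]
The space $N$ is invariant under adjoints and similarities, and $N=[N,N]$ by \cite[Theorem D]{GT}. In particular $N\subseteq[A,A]$ and $J=J^2$. We often use the identity
\begin{equation}\label{cyc}
[xy,z]=[x,yz]+[y,zx].
\end{equation}

To each $y\in N_2$ we attach the spaces
\begin{equation}\label{corners}
B=\overline{yAy^*},\qquad B'=\overline{y^*Ay},\qquad Y=\overline{yAy},\qquad K=ABA.
\end{equation}
The polar decomposition of $y$ identifies the hereditary subalgebra $B+Y+Y^*+B'$ with $M_2(B)$, the four summands being the $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$ entries. Thus
\[
BB'=0,\qquad BAB=B=YY^*,\qquad BAB'=Y=BY=YB',\qquad Y\subseteq N_2.
\]
Replacing $y$ by $y^*$ interchanges $B$ with $B'$ and $Y$ with $Y^*$, and leaves $K$ unchanged. The ideal $J$ is the sum of the ideals $K$.

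\begin{lemma}\label{JA}
\begin{enumerate}[(i)]
\item $[J,A]=N$.
\item $K\subseteq N+B$ for each $y\in N_2$.
\item If a subalgebra $M\subseteq A$ contains $Y$ and $Y^*$ and satisfies $[M,N]\subseteq M$, then $K\subseteq M$. In particular, $N$ generates $J$ as an algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $T=\{a\in A\mid [a,A]\subseteq N\}$ is a subalgebra by \eqref{cyc}, and it is invariant under adjoints and similarities. It suffices to show that $K\subseteq T$ for every $y$.

Let $r\in AB$ with $\|r\|<1$, let $g=1+r$, and let $b\in B$. Then $bg\in B$, so $bg=pq$ with $p\in Y$ and $q\in Y^*$. The element $c=qp\in B'$ satisfies $bg-c\in N$ and $gc=c$. Hence, modulo $N$,
\[
[r,b]=g(bg)g^{-1}-bg\equiv gcg^{-1}-c=-cg^{-1}r\in Y^*\subseteq N.
\]
So $[AB,B]\subseteq N$, and by taking adjoints $[BA,B]\subseteq N$. By \eqref{cyc}, $B=B^2\subseteq T$. For $b\in B$ and $p\in Y$ we have $bp=(1-p)b(1+p)-b\in T$. Thus $Y\subseteq T$, and since $y$ is arbitrary, $N\subseteq T$. Now
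\begin{equation}\label{abb}
ab_1b_2=[ab_1,b_2]+b_2ab_1\qquad(a\in A,\ b_1,b_2\in B)
\end{equation}
shows that $AB\subseteq N+B\subseteq T$. Likewise $BA\subseteq T$, so $K=(AB)(BA)\subseteq T$.

(ii) By (i), $ab_1b_2a'=[ab_1,b_2a']+b_2a'ab_1\in N+B$.

(iii) We have $B=YY^*\subseteq M$, and $[K,B]\subseteq[N,B]+B\subseteq M$ by (ii). So $AB\subseteq M$ by \eqref{abb}. Likewise $BA\subseteq M$, and $K\subseteq M$ follows.
\end{proof}

Call an ideal $P$ \emph{saturated} if $\overline{x^*Ax}\subseteq P$ for all $x\in P$.

\begin{lemma}\label{sat}
\begin{enumerate}[(i)]
\item A saturated ideal $P$ is selfadjoint and hereditary. If $x^*x\in P$, then $x\in P$ and $\overline{xA}\subseteq P$.
\item An ideal generated by closed right ideals is saturated. In particular, $J$ is saturated, and so is any sum of saturated ideals.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $0\leq a\leq b\in P$, then $a\in\overline{bAb}\subseteq P$. If $x^*x\in P$, then $|x|^{1/2}\in P$. Since $x\in A|x|^{1/2}$, both $x$ and $x^*$ lie in $P$. For $z\in\overline{xA}$ we then have $zz^*\in\overline{xAx^*}\subseteq P$, so $z\in P$.

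(ii) An element of such an ideal $P$ has the form $x=\sum_{j=1}^n a_jr_j$, where $a_j\in A^\sim$ and $r_j$ lies in a closed right ideal $R_j\subseteq P$. Set $d=\sum r_j^*r_j$, so that $\overline{x^*Ax}\subseteq\overline{dAd}$. Let $e\in\overline{dAd}$ be positive. The elements $r_j(d+\epsilon)^{-1/2}$ are contractions, and $r_j(d+\epsilon)^{-1/2}d$ converges as $\epsilon\to0$. Hence
\[
w_j=\lim_{\epsilon\to0}r_j(d+\epsilon)^{-1/2}e^{1/2}
\]
exists in $R_j$, and $e=\sum w_j^*w_j\in P$. Finally, $J$ is generated by the closed right ideals $\overline{yA}=BA$, for $y\in N_2$.
\end{proof}

The next proposition is the main step. Its second half is suggested by Ogasawara's theorem that a $\Cstar$-algebra on which squaring is monotone is commutative \cite{oga}. That theorem does not apply directly, because the order below need not be archimedean.

\begin{proposition}\label{commutative}
The algebra $A/J$ is commutative.
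\end{proposition}
\begin{proof}
We may assume that $A$ is unital. Suppose that $c\in[A,A]\setminus J$. By Zorn's lemma there is a saturated ideal $P\supseteq J$ that is maximal among those not containing $c$. We reach a contradiction by showing that the $*$-algebra $Q=A/P$ is commutative.

\emph{Step 1: $Q$ is totally ordered and has no zero divisors.}
Order the selfadjoint elements of $Q$ by the image of $A_+$. This is a partial order because $P$ is hereditary, and it is preserved by $s\mapsto zsz^*$. Let $d\in A$ be selfadjoint, let $D_\pm=\overline{d_\pm Ad_\pm}$, and let $P_\pm=P+AD_\pm A$. These ideals are saturated by Lemma \ref{sat}. Since $D_+AD_-\subseteq N_2$, we have $P_+P_-\subseteq P$. If neither $d_+$ nor $d_-$ were in $P$, maximality would give $c\in P_+\cap P_-$. Then $c^*c\in P$, which is impossible. So the order is total.

Let $s,t>0$ in $Q$. If $s^2\geq t^2$, then $ts^2t\geq t^4>0$, so $st\neq0$. Otherwise $ts\neq0$ in the same way, and again $st\neq0$. Applying this to $z^*z$ and $ww^*$ shows that $zw\neq0$ whenever $z,w\neq0$.

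\emph{Step 2: continuous functional calculus passes to $Q$.}
Let $a\in A$ be selfadjoint and $k\in P$. We claim that the closed right ideal $R$ generated by $\{a^nk\mid n\geq0\}$ lies in $P$. An affine change of $a$ does not affect $R$, so assume that $\frac13\leq a\leq\frac23$. Set $w=(1-a)(1+a)^{-1}$ and
\[
g_1=\sum_{n=0}^\infty w^nkk^*w^n,\qquad g_2=\sum_{n=0}^\infty a^nkk^*a^n.
\]
Then $w^nk\in\overline{g_1A}$ and $a^nk\in\overline{g_2A}$ for all $n$. As $a$ is a limit of polynomials in $w$, both $\overline{g_1A}$ and $\overline{g_2A}$ contain $R$.

In $Q$ we have $ag_2a=g_2$ and $wg_1w=g_1$. Multiplying the last relation by $1+a$ on both sides gives $ag_1=-g_1a$. Therefore
\[
a(g_1g_2)a=-g_1g_2\quad\text{in }Q.
\]
The real and imaginary parts of $g_1g_2$ thus satisfy $asa=-s$. But $s\geq0$ implies $asa\geq0$, and $s\leq0$ implies $asa\leq0$. So $g_1g_2=0$ in $Q$, and by Step 1 one of $g_1,g_2$ lies in $P$. Lemma \ref{sat} now gives $R\subseteq P$.

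If $k$ is also selfadjoint, then $f(a+k)-f(a)\in R$ for all polynomials $f$, and hence for all continuous $f$. So $f(s)$ is well defined for selfadjoint $s\in Q$.

\emph{Step 3: inequalities in $Q$.}
If $0\leq s\leq t$ in $Q$, then $s$ and $t$ have lifts ordered in the same way. So continuous operator monotone functions on $[0,\infty)$ are monotone on $Q_+$. In particular, if also $t^2\leq s^2$, then $t\leq s$ and $s=t$. As the order is total, we conclude that
\begin{equation}\label{sq}
0\leq s\leq t\ \Longrightarrow\ s^2\leq t^2.
\end{equation}
Write $s\circ t=\frac12(st+ts)$. If $0\leq s\leq t$, then $(t-s)^2\leq t^2$ gives $2\,s\circ t\geq s^2$. Hence
\begin{equation}\label{jordan}
s,t\geq0\ \Longrightarrow\ s\circ t\geq0.
\end{equation}
Let $0\leq b\leq1$ and $s>0$. Squaring $s^{1/2}bs^{1/2}\leq s$ gives $s^{1/2}(bsb-s)s^{1/2}\leq0$. By Step 1 this excludes $bsb>s$, so $bsb\leq s$. A unitary $u\in A$ has the form $\sum_{j=0}^3i^jb_j$ with $0\leq b_j\leq1$. Consequently
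\begin{equation}\label{sixteen}
usu^*\leq4\sum_{j=0}^3b_jsb_j\leq16s\qquad(s\in Q_+).
\end{equation}

The function $\phi(t)=1/\log(1+1/t)$, with $\phi(0)=0$, is an operator monotone homeomorphism of $[0,\infty)$. For real $0<t\leq\frac16$,
\[
\phi(16\phi^{-1}(t))=\frac1{\log\bigl(1+(e^{1/t}-1)/16\bigr)}\leq\frac{t}{1-3t}\leq t+6t^2.
\]
Suppose that $h\in Q_+$ has a positive lift of norm at most $\frac16$. Applying $\phi$ to \eqref{sixteen} with $s=\phi^{-1}(h)$, we get $uhu^*\leq h+6h^2$. This applies to all small positive multiples of any $h\in Q_+$, so
\begin{equation}\label{small}
uhu^*-h\leq\epsilon h^2\qquad(h\in Q_+,\ \epsilon>0).
\end{equation}

\emph{Step 4: $Q$ is commutative.}
Let $0\leq a\leq1$ in $Q$, let $u\in A$ be unitary, and set $a'=uau^*$ and $d=a'-a$. It suffices to show that $d=0$. Replacing $a$ by $1-a$ if necessary, assume that $d\geq0$. Set $e=udu^*-d$. By \eqref{small} for $u^*$ and $udu^*$, followed by \eqref{sixteen}, we have $e\geq-\frac14d^2$. Let $h=a\circ d$. By \eqref{jordan}, $0\leq h\leq d$ and
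\[
uhu^*-h=d^2+a'\circ e\geq d^2-\tfrac14\,a'\circ d^2\geq\tfrac34d^2.
\]
On the other hand, $uhu^*-h\leq\frac14h^2\leq\frac14d^2$ by \eqref{small} and \eqref{sq}. So $d=0$.
\end{proof}

\begin{corollary}\label{fg}
If $A$ is finitely generated as a $\Cstar$-algebra, then $J$ is closed.
\end{corollary}
\begin{proof}
We may assume that $A$ is generated by a set of unitaries $\{u_1,\dots,u_n\}$ closed under adjoints. Set
\[
x=\sum_{i,j}[u_i,u_j][u_i,u_j]^*,\qquad \Phi(z)=\frac1{2n}\sum_iu_izu_i^*,\qquad h=\sum_{k=0}^\infty\Phi^k(x).
\]
By Proposition \ref{commutative}, $h=x+\Phi(h)\equiv h/2$ modulo $J$. So $h\in J$ and $\overline{hA}\subseteq J$. Now $\overline{hA}$ contains $w[u_i,u_j]$ for every word $w$ in the generators. Hence it contains the closed ideal $D$ generated by the $[u_i,u_j]$. Conversely, $A/D$ is a commutative $\Cstar$-algebra, so $N_2\subseteq D$. Thus $J=D$.
\end{proof}

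\begin{lemma}\label{mult}
Let $D$ be a separable $\Cstar$-algebra and let $a,b$ be multipliers of $D$, with $a$ selfadjoint. If $[a,b]\in D$, then $[a,b]\in[D,D]$.
\end{lemma}
\begin{proof}
By \eqref{cyc} and $D=D^2$, we have $[D,M(D)]=[D,D]$. As in \cite{arveson}, choose a quasicentral approximate unit $(e_n)_{n\geq1}$ of $D$, with $e_{n+1}e_n=e_n$, such that
\[
\sum_n\bigl(\|[e_n,a]\|+\|[f_n,a]\|+\|[f_n,b]\|\bigr)<\infty,\qquad f_n=(e_n-e_{n-1})^{1/2}.
\]
Here $e_n=0$ for $n\leq0$. Let $g_n=e_{n+1}-e_{n-2}$, so that $g_nf_n=f_n$, and $g_ng_m=0$ for $|n-m|\geq4$. The elements $a_n=g_nag_n$ and $b_n=f_nbf_n$ lie in $D_n=\overline{g_nDg_n}$. With sums taken strictly, $b-\sum b_n=\sum f_n[f_n,b]\in D$. So it suffices to prove that $[a,b']\in[D,D]$, where $b'=\sum b_n$ and, from now on, $n$ runs over one residue class modulo $4$.

Set $a'=\sum a_n$ and $g=\sum g_n$. Then $ag^2-a'$ and $[a,g]$ belong to $D$, and $gb'=b'g=b'$. Hence
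\[
[a(1-g^2),b']=-b'a(1-g^2)=b'[a,g^2]
\]
is a square zero element of $D$, and so lies in $[D,D]$. It remains to treat $[a',b']=\sum[a_n,b_n]$.

Since $f_n[a,b]f_n\to0$, we have $[a_n,b_n]=g_n[a,b_n]g_n\to0$. Choose positive numbers $T_n\to\infty$ such that $T_n\|[a_n,b_n]\|\to0$, and set
\[
u_n=e^{iT_na_n},\qquad c_n=b_n-\frac1{T_n}\int_0^{T_n}e^{ita_n}b_ne^{-ita_n}\,dt,\qquad d_n=\frac{b_nu_n^*}{iT_n}.
\]
Then $\|c_n\|\leq T_n\|[a_n,b_n]\|\to0$, $\|d_n\|\to0$, and
\[
[a_n,b_n-c_n]=\frac{u_nb_nu_n^*-b_n}{iT_n}=[u_n-1,d_n].
\]
The elements $u_n-1$, $c_n$, $d_n$ lie in the mutually orthogonal algebras $D_n$. Therefore
\[
[a',b']=\Bigl[a',\sum c_n\Bigr]+\Bigl[\sum(u_n-1),\sum d_n\Bigr]\in[M(D),D].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{squarezero}]
We must show that $[a,b]\in N$ for selfadjoint $a,b$, and we may assume that they generate $A$. Then $J$ is closed by Corollary \ref{fg}, and it contains $[a,b]$ by Proposition \ref{commutative}. Applying Lemma \ref{mult} to the images of $a$ and $b$ in $M(J)$, we get $[a,b]\in[J,J]$. This space lies in $N$ by Lemma \ref{JA}.
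\end{proof}

\section{Non-closed Lie ideals and invariant subspaces}\label{sec:lie}
We now know that $N=[A,A]$ and $J=\Id([A,A])$. Call an ideal $I$ a \emph{level} if $I=JI+IJ$. For $X\subseteq A^\sim$ set
\[
\ell(X)=\Id([X,N]).
\]

\begin{lemma}\label{levels}
\begin{enumerate}[(i)]
\item Let $I_1=\Id([X,A])$. Then $[X,J]\subseteq\ell(X)=JI_1+I_1J$. In particular, $\ell(X)$ is a level and $I_1^2\subseteq\ell(X)\subseteq I_1$.
\item If $I$ is a level, then $\ell(I)=I$ and $[I,A]=[I,N]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $N$ generates the algebra $J$, we have $[X,J]\subseteq\ell(X)$. The identity $j[x,a]=[x,ja]-[x,j]a$ and its mirror image give $JI_1+I_1J\subseteq\ell(X)$. The reverse inclusion follows from $N\subseteq J^2$ and the Leibniz rule. For the last assertions use $J=J^2$ and $I_1\subseteq J$.

(ii) Modulo $\ell(I)$, the ideal $I$ commutes with $J$. So $xjj'\equiv j'xj\equiv xj'j$ for $x\in I$ and $j,j'\in J$. Hence $IN\subseteq\ell(I)$, and $I=IJ+JI\subseteq\ell(I)$. Next, \eqref{cyc} gives $[I,A]=[JI+IJ,A]\subseteq[I,J]$. It also shows that $\{a\mid[I,a]\subseteq[I,N]\}$ is an algebra, which therefore contains $J$.
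\end{proof}

If $A$ is unital and has no 1-dimensional representations, then $J=A$. In this case every ideal is a level and $\ell(X)=\Id([X,A])$.

Let $N_2^{(3)}\subseteq N_2$ consist of the elements $\varphi(t\otimes e_{12})$, where $\varphi\colon C_0(0,1]\otimes M_3\to A$ is a $*$-homomorphism. We shall consider the condition
\begin{equation}\label{three}
A=\Id(N_2^{(3)}).
\end{equation}
By Kadison's transitivity theorem and the projectivity of $C_0(0,1]\otimes M_3$ \cite{loring}, no irreducible representation of dimension at least $3$ vanishes on $N_2^{(3)}$. So \eqref{three} holds if $A$ has no irreducible representations of dimension at most $2$ and is either unital or algebraically simple.

The next proof begins by extracting off-diagonal corners, as Marcoux \cite{marcoux}, Bre\v{s}ar, Kissin and Shulman \cite{BKS}, and Thiel \cite{thiel} do with the help of projections. We use the spaces \eqref{corners} instead.

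\begin{theorem}\label{additive}
Let $V\subseteq A$ be a subspace such that $[V,N]\subseteq V$. Suppose that
\begin{enumerate}[(a)]
\item $V$ is a Lie ideal of $A$, or
\item $V$ is invariant under conjugation by $\U_A$, or
\item $A$ satisfies \eqref{three}.
\end{enumerate}
Then $[V,N]=[\ell(V),A]$.
\end{theorem}
\begin{proof}
Set $W=[V,N]$. From $N=[N,N]$ and Jacobi's identity we get $W=[W,N]$. Also, $W$ inherits (a) or (b) from $V$. Let $I_0$ be the largest ideal such that $[I_0,A]\subseteq W$.

Fix $y\in N_2$, taken from $N_2^{(3)}$ in case (c), and use the notation \eqref{corners}. Whatever we prove for $y$ also holds for $y^*$.

\emph{Step 1: for each $b\in B$ there is a linear map $T_b\colon A\to A$ with $T_b(W)\subseteq W$ and}
\begin{equation}\label{Tb}
T_b(p)=bp,\qquad T_b([p,v])-bpv\in KvK\qquad(p\in Y,\ v\in A).
\end{equation}
In case (a) take $T_b=[b,\cdot\,]$. Since $pb=0$, we have $T_b([p,v])=bpv-bvp-pvb$. In case (c), $M_2(B)$ is the upper left corner of a copy of $M_3(B)$ in $K$. Take $T_b=[b-b'',\cdot\,]$, where $b''$ is the copy of $b$ in position $(3,3)$. This works because $b-b''\in N$ and $b''p=pb''=0$. In case (b) it suffices to treat $b=u-1$, where $u=e^{ih}$ and $h=h^*\in B$, since these elements span $B$. Take $T_b(v)=uvu^*-v$. Then $T_b(p)=bp$ and $T_b([p,v])=bpv+upvb^*-bvp$.

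\emph{Step 2: $YWY\subseteq W$.}
For $p,q\in Y$ and $v\in W$ we have $pvq+qvp=-[p,[q,v]]\in W\cap Y$. By Step 1, $W\cap Y$ is a left $B$-module. Any $p_1,p_2\in Y$ can be written as $p_i=b_ip$ with $b_i\in B$ and $p\in Y$, by Cohen factorization in $B\cong Y$. Since $pvp\in W$, we obtain
\[
p_1vp_2=b_1\bigl((pvp_2+p_2vp)-b_2pvp\bigr)\in W.
\]

\emph{Step 3: the space $Z=YWY$ lies in $I_0$.}
We have $[B,Z]=BZ=Z=ZB'$. Since $K\subseteq N+B$, it follows that $[K,Z]\subseteq W$ and
\[
[K,[K,Z]]\subseteq[N,W]+[[B,K],Z]+[K,[B,Z]]\subseteq W.
\]
Let $r\in AB$, $s\in B'A$ and $z\in Z$. As $rs=0$,
\[
[s,[r,z]]=srz-szr-rzs.
\]
Here $szr\in Y^*ZY^*\subseteq W$, by Step 2 for $y^*$. So $rzs\equiv srz$ modulo $W$. For $a\in A$ we deduce that
\[
[rzs,a]=rz(sa)-(ar)zs\equiv sarz-sarz=0\pmod W.
\]
The elements $rzs$ span $\Id(Z)$, so $Z\subseteq I_0$.

\emph{Step 4: $KWK\subseteq I_0$.}
In this step we compute modulo $I_0$. Step 3 gives $B'WB=BWB'=0$. Fix $v\in W$ and let $\delta=[v,\cdot\,]$. Since $\delta(N)\subseteq W$, and $K$ lies in both $N+B$ and $N+B'$,
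\begin{equation}\label{delta}
B'\delta(K)B=B\delta(K)B'=0.
\end{equation}
Applying the Leibniz rule to products in $B'K$ and in $KB'$, and using $KBA=K=ABK$, we get
\[
B'\delta(B')K=K\delta(B')B'=0.
\]
Expanding $b_1\delta(b_2ab_3)b_4=0$, for $b_i\in B'$ and $a\in A$, now gives $B'\delta(A)B'=0$. Since $v$ is arbitrary and $W=[W,N]$, it follows that $B'WB'=0$. Then \eqref{delta}, applied to $B'A\subseteq K$, gives $B'AvB=0$. Hence $KWB=0$. Using $K\subseteq N+B$ once more, we find that $K\delta(K)B=0$, so $KvKB=0$. Multiplying by $A$ on the right gives $KvK=0$.

\emph{Step 5: $W'=W+I_0$ is an ideal.}
Let $M=\{a\in A\mid aW'+W'a\subseteq W'\}$. This is a subalgebra, and $[M,N]\subseteq M$ because $[W',N]\subseteq W'$. By \eqref{Tb} and Step 4, $YW=BYW\subseteq W'$. Hence also $WY\subseteq YW+[W,Y]\subseteq W'$. So $M$ contains $Y$, and likewise $Y^*$. By Lemma \ref{JA} it contains $K$.

Now let $y$ vary. In case (c) we get $M=A$, as required. In cases (a) and (b) we get $J\subseteq M$, so $W'=JW+WJ+I_0$. Let $z\in JW$, so that $A^\sim z\subseteq W'$. In case (a), $za=az+[z,a]\in W'$ for all $a\in A$. In case (b), $zu=u^*(uz)u\in W'$ for all $u\in\U_A$, and so again $zA\subseteq W'$. The argument for $WJ$ is symmetric.

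\emph{Step 6: conclusion.}
By Step 5, the level $I=\ell(V)=\Id(W)$ lies in $W+I_0$. Lemma \ref{levels} gives
\[
[I,A]=[I,N]\subseteq[W,N]+[I_0,A]\subseteq W=[W,N]\subseteq[I,A].\qedhere
\]
\end{proof}

Thiel proved the following corollary for algebras admitting a unital $*$-homomorphism from $M_2\oplus M_3$, and asked for the general case at the end of \cite[Section 2]{thiel}.

\begin{corollary}
Let $A$ be unital and without 1-dimensional representations. For each Lie ideal $L$ there is a unique ideal $I$ such that $[I,A]\subseteq L$ and $[L,A]\subseteq I$.
\end{corollary}
\begin{proof}
The ideal $I=\Id([L,A])=\ell(L)$ works, by Theorem \ref{additive}. Any other such ideal $I'$ contains $I$. It also satisfies $[I',N]\subseteq[[I',A],A]\subseteq I$, so $I'=\ell(I')\subseteq I$.
\end{proof}

\section{Non-closed normal subgroups of invertibles and of unitaries}\label{sec:groups}
We treat $G=\G_A$ and $G=\U_A$ together. Let $\widehat G$ be the full group of invertibles or of unitaries, respectively, taken in $1+A$ if $A$ is non-unital. Set
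\[
E=(G,G),\qquad\n=N\cap\g.
\]
Since $N=[N,N]$, the real Lie algebra $\n$ is perfect.

We use three results of Robert \cite[Theorems 5.1, 5.2, 5.4 and 6.2]{normal}. First, $E$ is generated by $e^{\n}$. Next, there is $\epsilon>0$ such that for $x,z\in\g$ of norm at most $\epsilon$,
\begin{align}
e^xe^z&=e^{x+z+[x,a]+[z,b]},\label{KV1}\\
e^{x+z}&=(e^Re^xe^{-R})(e^Se^ze^{-S}).\label{KV2}
\end{align}
Here $a,b,R,S\in\g$ depend continuously on $x$ and $z$, and $R,S\in\n$ if $x,z\in\n$.

Let $\Sigma$ be the set of $y\in N_2$ with $\|y\|\leq\frac12$ if $G=\G_A$, and the set of the corresponding elements $y-y^*$ if $G=\U_A$. By Theorem \ref{squarezero}, $\Sigma$ spans $\n$ over $\R$. The unitaries in the next proof are a variant of those in \cite[Lemma 2.4]{CR}.

\begin{lemma}\label{finite}
For each $k\in\Sigma$ there are finitely many $g_j,h_j\in E$ such that
\[
4k=\sum_j(g_j-h_j),\qquad 4[k,x]=\sum_j(g_jxg_j^{-1}-h_jxh_j^{-1})\quad(x\in A),
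\]
and such that the norms of these conjugates of $x$ add up to at most $12\|x\|$.
\end{lemma}
\begin{proof}
If $G=\G_A$, take $g_1=g_2=1+k$ and $h_1=h_2=1-k$.

Let $G=\U_A$ and $k=y-y^*$. The element $y$ is the image of $te_{12}$ under a $*$-homomorphism from $M_2(C_0(0,\frac12])$, and we use the same symbols for elements of the unitization of this algebra and for their images. For $m=1,2$ and $\sigma,\tau=\pm1$ set
\[
\alpha_m=1-mt^2,\qquad l_m=i(1-\alpha_m^2-t^2)^{1/2}(e_{12}+e_{21}),\qquad u_{m\sigma\tau}=\alpha_m+\sigma k+\tau l_m.
\]
With $\theta=\arccos\alpha_m$ we have $(\sigma k+\tau l_m)^2=-\sin^2\theta$. Hence $u_{m\sigma\tau}$ is the exponential of $\frac\theta{\sin\theta}(\sigma k+\tau l_m)\in\n$, and so lies in $E$. Moreover,
\[
\sum_{\sigma,\tau}\sigma u_{m\sigma\tau}=4k,\qquad
\sum_{\sigma,\tau}\sigma\,u_{m\sigma\tau}xu_{m\sigma\tau}^*=4(kx\alpha_m-\alpha_mxk).
\]
Subtract these identities for $m=2$ from twice those for $m=1$. Since $2\alpha_1-\alpha_2=1$, we get the required formulas, with six terms of each sign.
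\end{proof}

For a subgroup $H\subseteq\widehat G$ normalized by $E$, define
\[
L(H)=\{x\in\n\mid e^{tx}\in H\text{ for all }t\in\R\}.
\]
It is enough to check the condition for small $|t|$.

\begin{lemma}\label{LH}
The set $L(H)$ is a real vector space. If $x\in\n$, $\|x\|\leq\epsilon/12$ and $e^x\in H$, then $[k,x]\in L(H)$ for all $k\in\n$. In particular, $L(H)$ is an ideal of the real Lie algebra $\n$.
\end{lemma}
\begin{proof}
Suppose that $x_1,\dots,x_r\in\n$, $e^{x_j}\in H$ and $\sum\|x_j\|\leq\epsilon$. Then $e^{\sum x_j}\in H$, by \eqref{KV2} and induction. This proves the first assertion. Together with Lemma \ref{finite}, it shows that $e^{4t[k,x]}\in H$ for $k\in\Sigma$ and $|t|\leq1$. The second assertion follows because $\Sigma$ spans $\n$.
\end{proof}

\begin{theorem}\label{perfect}
For every $\Cstar$-algebra $A$, the groups $(\G_A,\G_A)$ and $(\U_A,\U_A)$ are perfect. They are generated by $1+N_2$ and by $\{e^{y-y^*}\mid y\in N_2\}$, respectively.
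\end{theorem}
\begin{proof}
Let $k\in\Sigma$ and let $x\in\n$ be small. By Lemma \ref{finite} and \eqref{KV2}, $e^{4[k,x]}$ is a product of $E$-conjugates of $e^x$ and of equally many $E$-conjugates of $e^{-x}$. So it lies in $(E,E)$. As $\n$ is perfect, $L((E,E))=\n$, and hence $(E,E)=E$. The stated generators generate a normal subgroup $H$ of $E$ with $\Sigma\subseteq L(H)$. So $L(H)=\n$ and $H=E$.
\end{proof}

Since $E$ is perfect, the three subgroups lemma gives, for every subgroup $H$ and every normal subgroup $M$ of $\widehat G$,
\begin{equation}\label{3sub}
((H,E),E)\subseteq M\ \Longrightarrow\ (H,E)\subseteq M.
\end{equation}
For an ideal $I$ define
\[
C(I)=\{g\in\widehat G\mid[g,N]\subseteq I\}=\{g\in\widehat G\mid[g,J]\subseteq I\}.
\]
The groups $C(I)$, $G_I$ and $(G_I,G)$ are normal in $\widehat G$. Note that $H\subseteq C(I)$ if and only if $\ell(H)\subseteq I$. If $H$ is a group of unitaries, then $\ell(H)$ is selfadjoint.

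\begin{lemma}\label{basic}
Let $I$ be an ideal and $H$ a subgroup of $\widehat G$.
\begin{enumerate}[(i)]
\item $(G_I,G)$ is contained in the group generated by $\{e^c\mid c\in[I,A]\cap\g\}$.
\item $(C(I),E)\subseteq(G_I,G)$.
\item If $(H,E)\subseteq C(I)$, then $H\subseteq C(I)$.
\item If $I'$ is a level and $(G_{I'},G)\subseteq C(I)$, then $I'\subseteq I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group in question is normal, so it suffices to show that it contains $(g,e^x)$ for $g\in G$ and all sufficiently small $x\in I\cap\g$. Now $(g,e^x)=e^{gxg^{-1}}e^{-x}$ and $gxg^{-1}-x\in[I,A]$. So \eqref{KV1} gives the claim.

(ii) Let $h\in C(I)$ and let $k\in\n$ be small. Since $e^k\in1+J$, the element $(h,e^k)$ lies in $1+I$, and its logarithm lies in $I\cap\g$. Such elements $e^k$ generate $E$, so $(C(I),E)\subseteq G_I$. Now apply \eqref{3sub} with $M=(G_I,G)$.

(iii) Since $E\subseteq1+J$, we have $((H,E),E)\subseteq\widehat G\cap(1+I)$. By \eqref{3sub}, $H$ commutes with $E$ modulo $I$. The linear span of $E$ contains $N$ by Lemma \ref{finite}, so $H\subseteq C(I)$.

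(iv) By (iii), $G_{I'}\subseteq C(I)$. Each small $z\in I'\cap\g$ equals $\frac12(e^x-e^{-x})$, where $x=\sinh^{-1}z\in I'\cap\g$. So $I'\subseteq\Lin(G_{I'})$, and $I'=\ell(I')\subseteq I$.
\end{proof}

Case (a) of the next theorem contains Theorem \ref{main}. Case (c) is \cite[Theorem 5.6]{normal} when $G=\G_A$. When $G=\U_A$, it needs neither the full projections of \cite{normal} nor the full square zero element of \cite{CR}.

\begin{theorem}\label{general}
Let $H\subseteq\widehat G$ be a subgroup normalized by $E$, and let $I=\ell(H)$. Suppose that
\begin{enumerate}[(a)]
\item $H$ is normalized by $G$, or
\item $A$ satisfies \eqref{three}, or
\item $A$ is unital and $I=A$.
\end{enumerate}
Then $(H,E)=(G_I,G)$.
\end{theorem}
\begin{proof}
Lemma \ref{basic} (ii) gives $(H,E)\subseteq(G_I,G)$. For the converse, let $L=L((H,E))$ and $V=L+iL$. By Lemma \ref{LH},
\[
[V,N]\subseteq V,\qquad[V,N]\cap\g\subseteq L.
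\]
By Lemma \ref{basic} (i), it therefore suffices to prove that $[I,A]\subseteq[V,N]$.

We first show that $I\subseteq\ell(V)$. Let $h\in H$, and for small $k\in\n$ let $x=\log((h,e^k))$. By \eqref{KV1}, $x\in\n$. For $k$ small enough, Lemma \ref{LH} gives $[x,N]\subseteq V$. Since $N=[N,N]$, it follows that $[x,N]\subseteq[V,N]$. Thus $\ell(\{x\})\subseteq\ell(V)$. The formula
\[
[e^x,a]=\Bigl[x,\int_0^1e^{sx}ae^{(1-s)x}\,ds\Bigr]
\]
shows that $[e^x,A]\subseteq[x,A]$. So $\ell(\{e^x\})\subseteq\ell(\{x\})$ by Lemma \ref{levels} (i), and $(h,e^k)\in C(\ell(V))$. As this group is normal, it contains $(H,E)$. By Lemma \ref{basic} (iii) it contains $H$, which means that $I\subseteq\ell(V)$.

In case (a), $V$ is invariant under conjugation by $\U_A$. So in cases (a) and (b), Theorem \ref{additive} gives $[I,A]\subseteq[\ell(V),A]=[V,N]$.

In case (c), $A$ has no 1-dimensional representations. The space $W=[V,N]$ satisfies $W=[W,N]$ and $\Id(W)=A$. It is invariant under conjugation by $1+N_2$, because $(1+y)w(1-y)=w+[y,w]+\frac12[y,[y,w]]$. Hence it is invariant under $(\G_A,\G_A)$. By \cite[Theorem 2.3]{CR}, in a unital algebra without 1-dimensional representations, a subspace $W$ with this invariance and with $\Id([W,A])=A$ contains $[A,A]$. This completes the proof.
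\end{proof}

\begin{corollary}\label{sandwich}
Let $A$ be any $\Cstar$-algebra. If a subgroup $H\subseteq\widehat G$ is normalized by $G$, then there is a unique level $I$ such that
\[
(G_I,G)\subseteq H\subseteq C(I).
\]
Every subgroup satisfying such inclusions is normalized by $(G,G)$. If $A$ satisfies \eqref{three}, then every subgroup normalized by $(G,G)$ satisfies them for a unique level.
\end{corollary}
\begin{proof}
Both existence statements follow from Theorem \ref{general}, with $I=\ell(H)$. Uniqueness follows from Lemma \ref{basic} (iv). If $H$ satisfies the inclusions, then $(H,E)\subseteq H$ by Lemma \ref{basic} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unital}]
Here $J=A$, so every ideal is a level and $C(I)$ consists of the elements that are central modulo $I$. In (ii), condition \eqref{three} holds. Apply Corollary \ref{sandwich}.
\end{proof}

We can now extend the simplicity theorems of \cite{normal,CR} to non-unital algebras. Recall that the Pedersen ideal $P$ is the smallest dense ideal of $A$, and that it is the directed union of the hereditary subalgebras $\overline{dAd}$, for $d\in P_+$ \cite[Section 5.6]{ped}.

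\begin{corollary}
Let $A$ be simple and non-unital, with Pedersen ideal $P$. Then $(G_P,G)$ is a simple group, and it is contained in every non-trivial normal subgroup of $G$.
\end{corollary}
\begin{proof}
The center of $A$ is zero. So a non-trivial normal subgroup $H$ has $\ell(H)\neq0$, by Lemma \ref{levels} (i). Then $P\subseteq\ell(H)$, and $(G_P,G)\subseteq H$ by Theorem \ref{general}.

Let $D$ range over the non-zero algebras $\overline{dAd}$ with $d\in P_+$. Let $E_D$ be the group $E$ formed in $D$, regarded inside $1+D$. Since $P=P^2$, we have $[P,A]=[P,P]$. So by Lemma \ref{basic} (i), $(G_P,G)$ is the directed union of the groups $E_D$. Each $D$ is algebraically simple: if $0\neq x\in D$, then $P\subseteq ADxDA$, and $D\subseteq DPD\subseteq DxD$. Hence all sufficiently large $D$ satisfy \eqref{three}.

Let $H$ be a non-trivial normal subgroup of $(G_P,G)$. For all large $D$, the group $H\cap E_D$ does not commute with $D$, so its level in $D$ is $D$. By Theorem \ref{general} (b), $H\supseteq E_D$. Thus $H=(G_P,G)$.
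\end{proof}

\section{Counterexamples}\label{sec:ex}
Let $R=C([0,1])$ act on $L^2[0,1]$ by multiplication, and let $\mathcal K$ denote the compact operators. Let $A_1$ be the $\Cstar$-algebra of sequences $(r+k_m)_{m\geq1}$, where $r\in R$, $k_m\in\mathcal K$ and $\|k_m\|\to0$. Set $A_n=M_n(A_1)$. These algebras are separable, unital and of type I, and the irreducible representations of $A_n$ have dimension at least $n$.

\begin{theorem}\label{examples}
Let $A=A_n$, and let $G$ be $\G_A$ or $\U_A$.
\begin{enumerate}[(i)]
\item If $n=1$, there is a normal subgroup of $G$ that satisfies \eqref{sand} for no ideal $I$.
\item If $n=2$, there is a subgroup of $G$ normalized by $(G,G)$ that satisfies \eqref{sand} for no ideal $I$.
\item If $n\geq2$, there is a normal subgroup $H$ of $G$ such that $(H,G)\neq(G_I,G)$ for every ideal $I$.
\item If $n\geq2$, there is a Lie ideal $L$ such that no ideal $I$ satisfies $[L,A]\subseteq[I,A]\subseteq L$. In particular, $[L,A]\neq[I,A]$ for every ideal $I$.
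\end{enumerate}
\end{theorem}

Part (iv) gives negative answers to a problem of Bre\v{s}ar, Kissin and Shulman \cite[p.~74]{BKS} and to \cite[Question 1.12]{lie}; these are the two problems stated in the introduction of \cite{thiel}. Part (ii) reflects the exceptional behaviour of $\mathrm{GL}_2$ found by Menal and Vaserstein \cite{MV}.

We regard elements of the algebraic tensor product $R\otimes R$ as functions $f(s,t)$, and hence as integral operators in $\mathcal K$. For $a,b\in R$, the operator $afb$ has kernel $a(s)f(s,t)b(t)$. Let $\Delta$ be the ideal of the commutative algebra $R\otimes R$ generated by the functions $a(s)-a(t)$.

\begin{lemma}\label{puiseux}
The function $(s-t)^2$ is not a linear combination of functions $g(s)/g(t)$ with $g\in R$ invertible. The function $s-t$ does not lie in $\Delta^2$.
\end{lemma}
\begin{proof}
An identity contradicting either statement would hold in $R_0\otimes R_0$, for a finitely generated unital subalgebra $R_0\subseteq R$ containing the coordinate $s$ and all the elements involved, inverses included. Localize $R_0$ at $\C[s]\setminus\{0\}$ and divide by a maximal ideal. The result is a finite extension of $\C(s)$, which embeds over $\C(s)$ in the field of convergent Puiseux series at infinity. The identity therefore holds for all large real $s,t$, with the elements of $R_0$ replaced by such series.

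For the first statement, put $t=2s$. Each quotient $g(s)/g(2s)$ has a finite limit as $s\to\infty$, while $s^2$ does not. For the second, differentiate in $t$ at $t=s$ to obtain $-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $\pi\colon A\to M_n(R)$ send a sequence to its limit. Let $\m\subseteq\ker\pi$ be the ideal of those $x=(x_m)$ for which $\rho(x)=\lim mx_m$ exists in norm. Then $\rho(axb)=\pi(a)\rho(x)\pi(b)$ for $a,b\in A$. It follows that $\psi(h)=\rho(h-1)$ is a homomorphism from $G\cap(1+\m)$ to the additive group $M_n(\mathcal K)$. It satisfies
\[
\psi(ghg^{-1})=\pi(g)\psi(h)\pi(g)^{-1},\qquad\psi(e^x)=\rho(x)\quad(x\in\m\cap\g).
\]
For a subspace $\Lambda\subseteq M_n(R\otimes R)$ let $H_\Lambda=\psi^{-1}(\Lambda)$. This group is normalized by $g$ whenever $\pi(g)\Lambda\pi(g)^{-1}=\Lambda$. For skewadjoint $\lambda\in\Lambda$ it contains $h_\lambda=(e^{\lambda/m})_m$.

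Suppose that $H_\Lambda$ satisfies \eqref{sand}, and consider the $M_n(R)$-bimodule $F=\rho(I\cap\m)$. The right inclusion in \eqref{sand}, applied to $h_\lambda$, shows that $[\lambda,M_n(R)]\subseteq F$. The left inclusion, applied to $(u,e^x)$ with $u\in\U_A$ and $x\in I\cap\m\cap\g$, shows by linearity that $\pi(u)f\pi(u)^*-f\in\Lambda$ for all $f\in F$. Hence
\begin{equation}\label{test}
[\lambda,M_n(R)]\subseteq F,\qquad[F,M_n(R)]\subseteq\Lambda.
\end{equation}

(i) Let $\Lambda$ be the span of the functions $g(s)/g(t)$, so that $H_\Lambda$ is normal. Let $\lambda$ be the constant kernel $i$. Then \eqref{test} would give $s-t\in F$ and $(s-t)^2\in\Lambda$, contrary to Lemma \ref{puiseux}.

(ii) The adjugate is a linear anti-automorphism of $M_2$, and $\adj g=g^{-1}$ if $\det g=1$. So
\[
\Lambda=\{f\in M_2(R\otimes R)\mid f(s,t)=-\adj f(t,s)\}
\]
is invariant under conjugation by $\mathrm{SL}_2(R)$, and $H_\Lambda$ is normalized by $(G,G)$. Let $\lambda$ be the constant kernel $e_{12}-e_{21}$. Then \eqref{test} would give $F\supseteq M_2(R\otimes R)$, and hence $se_{12}\in\Lambda$. But the $(1,2)$ entry of an element of $\Lambda$ is symmetric in $s$ and $t$.

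(iii) Let $1_n$ denote the constant kernel equal to the identity matrix, and let $\Lambda=\C1_n+M_n(\Delta)$. Since $g(s)g(t)^{-1}-1_n\in M_n(\Delta)$ for invertible $g\in M_n(R)$, the group $H=H_\Lambda$ is normal. Also $H\subseteq C(I')$, where $I'$ is the ideal $\rho^{-1}(M_n(\Delta))$. Observe that the matrix trace of any element of
\[
\rho([I',A])\subseteq[M_n(\Delta),M_n(R)]
\]
lies in $\Delta^2$.

Suppose that $(H,G)=(G_I,G)$. Every ideal of $A$ is a level, so $I\subseteq I'$ by Lemma \ref{basic} (iv). By Lemma \ref{basic} (i), the matrix trace of every element of $\psi((H,G))$ then lies in $\Delta^2$. Take $\lambda=i1_n$, and let $u\in\U_A$ be the scalar matrix $(s+i)/(s-i)$. Then
\[
\psi((u,h_\lambda))=i\Bigl(\frac{u(s)}{u(t)}-1\Bigr)1_n=\frac{2(s-t)}{(s-i)(t+i)}\,1_n.
\]
This gives $s-t\in\Delta^2$, contrary to Lemma \ref{puiseux}.

(iv) Keep $\Lambda$ and $I'$ from (iii), and let $L=\rho^{-1}(\Lambda)$. Then $[L,A]\subseteq I'\subseteq L$, so $L$ is a Lie ideal. Suppose that $[L,A]\subseteq[I,A]\subseteq L$. Then $[I,N]\subseteq[[I,A],A]\subseteq I'$, so $I=\ell(I)\subseteq I'$. Hence $(s-t)1_n\in\rho([L,A])\subseteq\rho([I',A])$. Taking the matrix trace contradicts Lemma \ref{puiseux} again.
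\end{proof}

\end{document}
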